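\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\title{Algebraic Osculation And The Sphere At Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weimann's theorem on algebraic osculation. Let $X$ be a smooth projective completion of $\C^2$ and let $D$ be an effective divisor with support $X\setminus\C^2$. The theorem characterizes by residue conditions the Cartier divisors on $D$ that extend to $X$. We use that a line bundle defined near $D$ is smoothly trivial on a large sphere of $\C^2$. This turns the problem into a $\db$-equation, and the residue conditions say exactly that the equation can be solved. The proof needs no residue currents, no computation of $\Pic(D)$ and no hypothesis on the singularities of the boundary. We also shorten the application to polynomial factorization.
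\end{abstract}

\maketitle

\section{Introduction}

The problem studied here comes from the factorization of sparse bivariate polynomials. In \cite{W1}, Weimann detects the factors of a polynomial from the branches at infinity of its curve. For this he has to decide when a family of branches, known up to a finite order, belongs to an algebraic curve. His answer is a converse of the residue theorem. The purpose of this article is to give a simpler proof of it.

\medskip
\noindent\textbf{Algebraic osculation.} Let $X$ be a smooth projective completion of $\C^2$, with boundary $\partial X$. Contact conditions along the boundary are encoded by a Cartier divisor on a thickening $D$ of $\partial X$. The main theorem of \cite{W1} is the following.

\medskip
\noindent\textbf{Theorem 1.} \textit{Let $D$ be an effective divisor with support $|\partial X|$. Residues define a pairing $\langle\gamma,\Psi\rangle$ between Cartier divisors $\gamma$ on $D$ and forms $\Psi\in H^0(X,\Omega^2_X(D))$. The divisor $\gamma$ is the restriction of a divisor $E$ of $X$ if and only if $\langle\gamma,\Psi\rangle=0$ for every $\Psi$, and it then determines $E$ up to rational equivalence. If $\gamma$ is effective and $H^1(X,\cO_X(E-D))=0$, one can take $E$ effective.}

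\medskip
The original proof works on the curve $D$. It splits $\Pic(D)$, shows that $\partial X$ is a tree of rational curves, and evaluates a \v{C}ech obstruction class by means of products of residue currents. We work instead on the complement of a large ball in $\C^2$. There the line bundle defined by the branches of $\gamma$ has a smooth frame, because $H^2(S^3,\Z)=0$. Applying $\db$ to this frame and cutting off gives a smooth $(0,2)$-form $\theta$ with compact support in $\C^2$, and an integration by parts shows that
$$
\int_X\theta\wedge\Psi=(2\pi i)^2\langle\gamma,\Psi\rangle .
$$
When these numbers vanish, Serre duality lets us correct the frame so that the bundle extends to $X$ without changing on $D$.

\medskip
\noindent\textbf{Application to polynomial factorization.} Weimann's second theorem concerns a polynomial $f$ with $f(0)\neq0$, its curve $C$ in a suitable toric surface, and a divisor $D$ rationally equivalent to $C+\partial X$.

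\medskip
\noindent\textbf{Theorem 2.} \textit{Let $Q$ be a lattice Minkowski summand of the Newton polytope of $f$. Then $f$ has a factor with Newton polytope $Q$ if and only if some divisor $0\le\gamma'\le C_{|D}$ has the degrees prescribed by $Q$ and satisfies the conditions of Theorem 1. The factor is obtained from $\gamma'$ by solving a linear system.}

\medskip
We deduce it from Theorem 1 by extending the factor and its cofactor separately.

\medskip
\noindent\textbf{Related results.} Both theorems, the pairing and the toric formula of Subsection 2.5 are due to Weimann \cite{W1}, whose numbering we quote from the arXiv version. Theorem 1 is applied again in \cite{W2}, and we know of no other proof of it. For $X=\PP^2$ it contains the converse of the Reiss relation \cite{GH,Gr} and a theorem of Wood \cite{Wo}. Its conditions are a finite analogue of the moment conditions of Wermer \cite{We} and Harvey--Lawson \cite{HL}, which we do not use.

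Our method is modelled on the classical proof of Abel's theorem by weak solutions, in which a smooth equation of a divisor is corrected by solving a $\db$-equation; see \cite[\S 20]{Fo}, and \cite{Io} for a gauge theoretic proof. Cutting off and then correcting is also the scheme of Ehrenpreis's proof of the Hartogs theorem \cite{Eh}. It is known that line bundles do not in general extend across a ball of $\C^2$ \cite{FSW,Iv}; here we may modify the bundle away from $D$. Our contribution is to bring these ideas to the osculation problem.

\medskip
\noindent\textbf{Organization.} Section 2 deals with osculation. We fix notations in Subsection 2.1, define the residues in Subsection 2.2 and state Theorem 1 precisely in Subsection 2.3. The whole proof is in Subsection 2.4, and Subsection 2.5 treats the toric case. In Section 3 we prove Theorem 2 and compare our arguments with the original ones.

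\section{Algebraic osculation}

\subsection{Notations and motivation}
Let $X$ be a smooth complex projective surface containing a Zariski open subset $X_0\simeq\C^2$, with coordinates $t=(t_1,t_2)$. Let $\partial X=D_1+\cdots+D_r$ be the reduced divisor with support $X\setminus X_0$. Unlike \cite{W1}, we do not ask for normal crossings. We fix an effective divisor $D$ with support $|\partial X|$, regard it as a subscheme, and write $h$ for a local equation of it. We use analytic sheaves, as GAGA allows.

A Cartier divisor on $D$ is a finite sum $\gamma=\sum_p\gamma_p$, where $\gamma_p$ is given, modulo units, by a quotient of two non-zero-divisors of $\cO_{D,p}$. Lifting these to $\cO_{X,p}$ gives a meromorphic germ $f_p$ whose divisor $\wt\gamma_p$ has no component in $\partial X$. We call $\wt\gamma_p$ a \emph{lifting} of $\gamma_p$. The osculation problem asks for a divisor $E$ of $X$, with no component in $\partial X$, such that $E_{|D}=\gamma$.

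A smooth form is \emph{divisible by $D$} if it is locally $h$ times a smooth form, that is, if it takes values in $\cO_X(-D)$. We rely on three classical facts of complex analysis, all in \cite{GH}.

\begin{itemize}
\item \emph{Dolbeault's lemma.} On a polydisc or on $\C^2$, a smooth $\db$-closed $(0,1)$-form is $\db$ of a smooth function.
\item \emph{Serre duality.} Let $\theta$ be a smooth $(0,2)$-form on $X$ divisible by $D$. If $\int_X\theta\wedge\Psi=0$ for all $\Psi\in H^0(X,\Omega_X^2(D))$, then $\theta=\db\beta$ for a smooth $(0,1)$-form $\beta$ divisible by $D$.
\item \emph{The Poincar\'e--Lelong formula.} If $f\not\equiv0$ is meromorphic on a surface, then $df/f$ is locally integrable and $\int (df/f)\wedge d\varphi=2\pi i\int_{\Div f}\varphi$ for every smooth $2$-form $\varphi$ with compact support.
\end{itemize}

\subsection{Residues}
A form $\Psi\in H^0(X,\Omega^2_X(D))$ is polynomial on $X_0$, so $\Psi=d\psi$ for a polynomial $1$-form $\psi$. Let $b\not\subset|\partial X|$ be an irreducible germ of curve at $p\in|\partial X|$, with normalization $\nu:(\C,0)\to b$. We set
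\begin{equation}\label{def}
\langle b,\Psi\rangle_p=\res_0\,\nu^*\psi ,
\end{equation}
and we extend this by linearity to germs of divisors. Changing $\psi$ adds the differential of a polynomial, which has no residue.

This number is the Grothendieck residue $\res_p[df/f\wedge\psi]$ used in \cite{W1}, where $f$ is a reduced equation of $b$. Indeed, for $0<\epsilon\ll\delta\ll1$ that residue equals
$$
\frac1{(2\pi i)^2}\int_{|f|=\epsilon,\,|h|=\delta}\frac{df}{f}\wedge\psi
=\frac1{(2\pi i)^2}\int_{|z|=\epsilon}\frac{dz}{z}\int_{f=z,\,|h|=\delta}\psi ,
$$
and the right-hand side tends to \eqref{def} as $\epsilon\to0$.

For a Cartier divisor $\gamma$ on $D$ we put
$$
\langle\gamma,\Psi\rangle_p=\langle\wt\gamma_p,\Psi\rangle_p,\qquad
\langle\gamma,\Psi\rangle=\sum_p\langle\gamma,\Psi\rangle_p ,
$$
the sum being over the support of $\gamma$. Lemma \ref{trivial} below shows that each term is independent of the lifting. The pairing is therefore additive in $\gamma$ and linear in $\Psi$.

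\subsection{Criteria for algebraic osculation}

\begin{theo}\label{main}
Let $\gamma$ be a Cartier divisor on $D$.

1. There is a divisor $E$ on $X$ with $E_{|D}=\gamma$ if and only if
\begin{equation}\label{cond}
\langle\gamma,\Psi\rangle=0\quad\text{for all }\Psi\in H^0(X,\Omega_X^2(D)).
\end{equation}
Any two such divisors are rationally equivalent.

2. If in addition $\gamma$ is effective and $H^1(X,\cO_X(E-D))=0$, then $\gamma$ is the restriction of an effective divisor of $X$.
\end{theo}

\noindent\emph{Example (the conditions of Reiss and Wood).} Let $X=\PP^2$ and let $D$ be $k+1$ times the line at infinity. In the coordinates $x=1/t_2$, $y=t_1/t_2$, let $\gamma$ be given by finitely many branches $y=\phi_p(x)$. The differentials of the forms
$$
t_1^a\,t_2^{n-a-1}dt_2=-y^ax^{-n-1}dx,\qquad 1\le a<n\le k,
$$
are a basis of $H^0(X,\Omega^2_X(D))$, and every line bundle on $\PP^2$ has vanishing $H^1$. So $\gamma$ is cut out by a curve if and only if $\sum_p\phi_p^a$ has no term in $x^n$ for $1\le a<n\le k$. For $k=2$ this is the Reiss relation $\sum_p\phi_p''(0)=0$.

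\subsection{Proof of Theorem \ref{main}}
Consider the open sets
$$
U=X\setminus\{t\in X_0:\|t\|\le R\},\qquad W=U\cap X_0=\{\|t\|>R\}.
$$
As $R$ grows, $U$ runs through a basis of neighborhoods of $|D|$. Choose liftings $\wt\gamma_p$, and represent each of their branches by an injective holomorphic map from a closed disc to $X$ that meets $\partial X$ only at the center. Take $R$ so large that the boundary circles lie in $\{\|t\|<R\}$. The discs, counted with their multiplicities, then cut out a divisor $\wt\gamma$ on $U$. Let $\cL=\cO_U(\wt\gamma)$, with its meromorphic section $s$ of divisor $\wt\gamma$. We have $\cL_{|D}=\cO_D(\gamma)$.

Since $W$ retracts onto $S^3$, we have $H^2(W,\Z)=0$. Hence $\cL$ has a nowhere vanishing smooth section $\sigma$ over $W$. Define a smooth $(0,1)$-form $\alpha$ on $W$ by
$$
\db\sigma=\alpha\otimes\sigma .
$$
If $\sigma=w\ell$ in a local holomorphic frame $\ell$, then $\alpha=\db w/w$, so $\db\alpha=0$. Choose a smooth function $\chi$ on $X$, supported in $U$ and equal to $1$ near $|D|$. Then $\chi\alpha$ extends by zero to $X_0$, and
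$$
\theta=\db(\chi\alpha)=\db\chi\wedge\alpha
$$
has compact support in $W$. We extend $\theta$ by zero to $X$.

\begin{lemm}\label{key}
For any choice of $R$, $\sigma$, $\chi$ as above and any $\Psi\in H^0(X,\Omega^2_X(D))$,
$$
\int_X\theta\wedge\Psi=(2\pi i)^2\sum_p\langle\wt\gamma_p,\Psi\rangle_p .
$$
\end{lemm}

\begin{proof}
Let $\tau$ be the logarithmic differential of the function $s/\sigma$ on $W$. Locally $s=f\ell$ and $\sigma=w\ell$, so $\tau=df/f-dw/w$. Thus the $(0,1)$-part of $\tau$ is $-\alpha$. Since $dw/w$ is smooth and closed, the Poincar\'e--Lelong formula gives
$$
\int_W\tau\wedge d(d\chi\wedge\psi)=2\pi i\int_{\wt\gamma}d\chi\wedge\psi .
$$
As $\Psi$ has type $(2,0)$, the integrand on the left is
$$
-\tau\wedge d\chi\wedge\Psi=\alpha\wedge\db\chi\wedge\Psi=-\theta\wedge\Psi .
$$
On the punctured disc of a branch $b$ at $p$ we have $d\chi\wedge\psi=d(\chi\psi)$. Moreover $\chi$ is $0$ near the boundary circle and $1$ near the center. By Stokes' theorem, the integral over this disc is $-2\pi i\langle b,\Psi\rangle_p$. Summing over the branches proves the lemma.
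\end{proof}

\begin{lemm}\label{trivial}
If $\wt\gamma_{|D}=0$, then $\sum_p\langle\wt\gamma_p,\Psi\rangle_p=0$ for every $\Psi\in H^0(X,\Omega^2_X(D))$.
\end{lemm}

\begin{proof}
In this case $s_{|D}$ is a holomorphic frame of $\cL_{|D}$. Lift it locally to holomorphic frames $\ell_j$ of $\cL$, and patch these with a partition of unity into a smooth section $\sigma$. The differences $\ell_j-\ell_k$ are multiples of $h$. So near any point of $|D|$ we have $\sigma=(1+hg)\ell_k$ for some $k$ and some smooth $g$. After increasing $R$, the section $\sigma$ vanishes nowhere on $U$, and we may use it in Lemma \ref{key}. Now $\alpha=h\,\db g/(1+hg)$ is divisible by $D$. Hence $\chi\alpha\wedge\Psi$ is a smooth form on $X$, and its differential $\theta\wedge\Psi$ has integral zero.
\end{proof}

Applied to the difference of two liftings of one $\gamma_p$, Lemma \ref{trivial} shows that $\langle\gamma,\Psi\rangle_p$ is well defined. The necessity of \eqref{cond} follows. Indeed, if $\gamma=E_{|D}$, we take the germs of $E$ as liftings and apply the residue theorem to $\psi$ on the normalization of each component of $E$. We turn to the converse.

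\begin{lemm}\label{extend}
If \eqref{cond} holds, there is a holomorphic line bundle $\cM$ on $X$ with $\cM_{|D}\simeq\cO_D(\gamma)$.
\end{lemm}

\begin{proof}
The form $\theta$ vanishes near $|D|$, so it is divisible by $D$. By Lemma \ref{key} and Serre duality, $\theta=\db\beta$ with $\beta$ divisible by $D$. The form $\chi\alpha-\beta$ is then $\db$-closed on $V_0:=X_0$, and Dolbeault's lemma gives
$$
\chi\alpha-\beta=\db u\quad\text{on }V_0 .
$$
Cover $|D|$ by small polydiscs $V_1,\dots,V_n$ on which $\chi=1$, $D$ has an equation $h$, and $\cL$ has a holomorphic frame $\ell_j$. There $\db\beta=\theta=0$, and Dolbeault's lemma applied to $\beta/h$ gives
$$
\beta=\db v_j\quad\text{on }V_j,\qquad v_j\text{ divisible by }D\qquad(j\ge1).
$$
Consider the nowhere vanishing smooth sections of $\cL$
$$
\sigma_0=e^{-u}\sigma\ \text{ on }W,\qquad \sigma_j=e^{v_j}\ell_j\ \text{ on }V_j\quad(j\ge1).
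$$
Where $\chi=1$, they all satisfy the same equation $\db\sigma_j=\beta\otimes\sigma_j$. So for $j\ne k$ the quotient $\sigma_k/\sigma_j$ is holomorphic and invertible on $V_j\cap V_k$; note that $V_0\cap V_k\subset W$ for $k\geq1$. These quotients form a cocycle for the covering $V_0,\dots,V_n$ of $X$, and we let $\cM$ be the line bundle it defines.

The set $V_0$ does not meet $|D|$. For $j,k\ge1$, the function $v_k-v_j$ is holomorphic and divisible by $D$, so
$$
\sigma_k/\sigma_j=e^{v_k-v_j}\,\ell_k/\ell_j\equiv\ell_k/\ell_j \pmod h .
$$
Therefore $\cM_{|D}\simeq\cL_{|D}=\cO_D(\gamma)$.
\end{proof}

We pass from line bundles to divisors in the usual way, as in \cite{W1}. Suppose that $\cM_{|D}\simeq\cO_D(\gamma)$, that $\gamma$ is effective, and that $H^1(X,\cM(-D))=0$. The exact sequence
$$
0\to\cM(-D)\to\cM\to\cM_{|D}\to0
$$
shows that the section of $\cM_{|D}$ with divisor $\gamma$ lifts to $X$. The zero divisor of the lift contains no $D_i$ and restricts to $\gamma$. With $\cM=\cO_X(E)$, this proves part 2.

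For an arbitrary $\gamma$ satisfying \eqref{cond}, take $\cM$ from Lemma \ref{extend}. Let $H$ be a hypersurface section of $X$ that contains the support of $\gamma$ and no $D_i$. For large $N$ the divisor $\gamma+NH_{|D}$ is effective: by the Nullstellensatz, the denominator of $f_p$ divides a power of the equation of $H$ modulo $h$. For large $N$ we also have $H^1(X,\cM(NH-D))=0$, by Serre's vanishing theorem. By the previous paragraph $\gamma+NH_{|D}=E'_{|D}$ for some $E'$, and $E=E'-NH$ restricts to $\gamma$.

Uniqueness follows from the next lemma, since $E\cdot D_i=\deg(\gamma\cdot D_i)$.

\begin{lemm}\label{unique}
A divisor $F$ of $X$ with $F\cdot D_i=0$ for $i=1,\dots,r$ is principal.
\end{lemm}

\begin{proof}
The $D_i$ generate $\Pic(X)$, because $\Pic(\C^2)=0$. So $F$ is numerically trivial. Some iterated blow-up $Y$ of $\PP^2$ maps birationally onto $X$. The group $\Pic(Y)$ is free with intersection form $\mathrm{diag}(1,-1,\dots,-1)$. Hence the pull-back of $F$ to $Y$ is principal, and so is $F$.
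\end{proof}

Theorem \ref{main} is proved.\hfill$\square$

\subsection{An explicit formula in the toric case}
Assume that $X$ is toric and that $X_0$ is the chart of the cone $\R_{\geq0}^2$. Let $\eta_0=(0,1),\eta_1,\dots,\eta_{r+1}=(1,0)$ be the primitive vectors of the fan in counterclockwise order, and $D_0,\dots,D_{r+1}$ the corresponding divisors. Write $D=\sum_{i=1}^r(k_i+1)D_i$. A basis of $H^0(X,\Omega^2_X(D))$ is given by
$$
\Psi_m=t^m\frac{dt_1\wedge dt_2}{t_1t_2},\qquad m\in\Z_{>0}^2,\quad m\cdot\eta_i\ge-k_i\quad(1\le i\le r).
$$
In the chart of the cone $(\eta_i,\eta_{i+1})$ we have $t^m=x^ay^c$, with $a=m\cdot\eta_i$ and $c=m\cdot\eta_{i+1}$. Suppose that $p\in D_i$ and that $\wt\gamma_p$ is a branch $y=\phi(x)$ with $\phi(0)\ne0$.

The primitives of $\Psi_m$ of the form $t^m(\lambda\,dt_1/t_1+\mu\,dt_2/t_2)$ are polynomial. They include $-x^{a-1}y^c\,dx/c$ if $c\ne0$, and $x^a\,dy/(ay)$ if $c=0$. So \eqref{def} gives
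$$
\langle\gamma,\Psi_m\rangle_p=-\big(\text{coefficient of }x^{-a}\text{ in }\phi^c/c\big),
$$
where $\phi^c/c$ means $\log\phi$ if $c=0$. Up to an overall sign, this is \cite[Proposition 1]{W1}.

\section{Application to polynomial factorization}

\subsection{Preliminaries and notations}
Let $f\in\C[t_1,t_2]$ satisfy $f(0)\neq0$, and let $N_f$ be its Newton polytope. Take $X$ as in Subsection 2.5, with a fan that refines the normal fan of $N_f$. In a decomposition $N_f=P+Q$ into lattice polytopes, we translate $P$ and $Q$ so that both contain the origin; they then lie in $N_f$. For such a summand $Q$, let $Q^{(i)}$ be the face on which $m\cdot\eta_i$ is minimal, and put
$$
G_Q=-\sum_{i=1}^r\min_{m\in Q}(m\cdot\eta_i)\,D_i\ \ge 0 .
$$
We use the following standard facts \cite{Fu}. The sections of $\cO_X(G_Q)$ are the polynomials with exponents in $Q$, and $H^1(X,\cO_X(G_Q))=0$. Moreover
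$$
G_Q^2=2\Vol(Q),\qquad G_Q\cdot D_i=\Card(Q^{(i)}\cap\Z^2)-1\quad(0\le i\le r+1).
$$

Let $G=G_{N_f}=G_P+G_Q$. The curve of $f$ is $C=\Div(f)+G$. We set
$$
D=G+\partial X,\qquad \gamma=C_{|D}.
$$
Since invertible polynomials are constant, $D$ is the only divisor supported on the boundary that is rationally equivalent to $C+\partial X$.

\begin{lemm}\label{vanish}
For every summand $Q$, including $N_f$, we have $H^1(X,\cO_X(-G_Q-\partial X))=0$.
\end{lemm}

\begin{proof}
Let $A=D_0+D_{r+1}$, so that $K_X=-\partial X-A$. By Serre duality it suffices to show that $H^1(X,\cO_X(G_Q-A))=0$. Since $H^1(X,\cO_X(G_Q))=0$, this means that every section of $\cO_A(G_Q)$ extends to $X$. The curve $A$ consists of two smooth rational curves crossing at one point, so these sections form a space of dimension $G_Q\cdot A+1$. This is also the number of lattice points of $Q$ on the two coordinate axes, and the corresponding monomials are independent on $A$.
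\end{proof}

\subsection{Detecting and computing the factors}

\begin{theo}
Let $N_f=P+Q$. The polynomial $f$ has a factor $q$ with Newton polytope $Q$ if and only if there is a Cartier divisor $0\le\gamma'\le\gamma$ on $D$ that satisfies \eqref{cond} and
$$
\deg(\gamma'\cdot D_i)=\Card(Q^{(i)}\cap\Z^2)-1,\qquad i=1,\dots,r .
$$
In that case $q$ spans the solutions of a linear system determined by $\gamma'$, with $2\Vol(Q)+\deg(\gamma'\cdot\partial X)$ equations and $\Card(Q\cap\Z^2)$ unknowns.
\end{theo}

\begin{proof}
If $q$ is such a factor, take for $\gamma'$ the restriction of its curve $\Div(q)+G_Q\le C$.

Conversely, Theorem \ref{main} extends $\gamma'$ to a divisor of $X$, which is equivalent to $G_Q$ by Lemma \ref{unique}. We have
$$
G_Q-D=-G_P-\partial X,\qquad G_P-D=-G_Q-\partial X,
$$
so both divisors have vanishing $H^1$ by Lemma \ref{vanish}. By the first vanishing, $\gamma'$ is cut out by a section $q$ of $\cO_X(G_Q)$. The section $(f/q)_{|D}$ of $\cO_D(G_P)$ is regular, since its divisor is $\gamma-\gamma'\ge0$. By the second vanishing it lifts to a section $g$ of $\cO_X(G_P)$. Then $f-gq$ is a section of $\cO_X(G-D)=\cO_X(-\partial X)$, hence $f=gq$. As $N_g\subset P$, $N_q\subset Q$ and $N_g+N_q=P+Q$, we get $N_q=Q$.

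Finally, let $D'=G_Q+\partial X\le D$. The divisor $\gamma'$ cuts out a finite subscheme of $D'$ of length $G_Q\cdot D'=2\Vol(Q)+\deg(\gamma'\cdot\partial X)$. The linear system expresses that a section $q'$ of $\cO_X(G_Q)$ vanishes on this subscheme, that is, that $(q'/q)_{|D'}$ is regular. Lemma \ref{vanish} gives $H^0(\cO_{D'})=\C$. So for some constant $c$, the difference $q'-cq$ is a section of $\cO_X(G_Q-D')=\cO_X(-\partial X)$, and $q'=cq$.
\end{proof}

\subsection{Comparison with related results}
Our proof of Theorem \ref{main} shares with \cite{W1} the spreading of $\gamma$ to a neighborhood of $D$, Serre duality, the Poincar\'e--Lelong formula and the final use of Serre vanishing. It removes three parts of the original argument.

\begin{enumerate}
\item \emph{The study of the boundary.} The splitting $\Pic(D)=\Pic(X)\oplus H^1(D,\cO_D)$, the tree structure of $\partial X$ and the preliminary extension from the reduced boundary are no longer needed. The only topological input is $H^2(S^3,\Z)=0$. This is why normal crossings play no role.
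\item \emph{The passage from \v{C}ech to Dolbeault cohomology.} The obstruction is the explicit smooth form $\db\chi\wedge\alpha$ from the start.
\item \emph{The calculus of residue currents.} Products of principal value and residue currents, their duality theorem and the truncated logarithms are replaced by the integration by parts of Lemma \ref{key}. That lemma also shows that the pairing is well defined.
\end{enumerate}

For Theorem 2, the proof in \cite{W1} extends $\gamma'$ in two stages and then compares intersection multiplicities. Lemma \ref{vanish} makes both steps unnecessary.

\begin{thebibliography}{99}

\bibitem{Eh} L. Ehrenpreis, \emph{A new proof and an extension of Hartogs' theorem}, Bull. Amer. Math. Soc. 67 (1961), 507--509.

\bibitem{FSW} J. E. Forn{\ae}ss, N. Sibony, E. F. Wold, \emph{Q-complete domains with corners and extension of line bundles}, arXiv:1105.5408.

\bibitem{Fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Math. 81, Springer, 1981.

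\bibitem{Fu} W. Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem{Gr} M. L. Green, \emph{Secant functions, the Reiss relation and its converse}, Trans. Amer. Math. Soc. 280 (1983), 499--507.

\bibitem{GH} P. Griffiths, J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{HL} F. R. Harvey, H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. 102 (1975), 223--290.

\bibitem{Io} G. Ionesei, \emph{A gauge theoretic proof of the Abel--Jacobi theorem}, Canad. Math. Bull. 43 (2000), 183--192.

\bibitem{Iv} S. Ivashkovich, \emph{Bochner--Hartogs type extension theorem for roots and logarithms of holomorphic line bundles}, arXiv:1104.3317.

\bibitem{W1} M. Weimann, \emph{Algebraic osculation and factorization of sparse polynomials}, arXiv:0904.0178. Journal version: \emph{Algebraic osculation and application to factorization of sparse polynomials}, Found. Comput. Math. 12 (2012).

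\bibitem{W2} M. Weimann, \emph{A lifting and recombination algorithm for rational factorization of sparse polynomials}, arXiv:0912.0895.

\bibitem{We} J. Wermer, \emph{The hull of a curve in $\C^n$}, Ann. of Math. 68 (1958), 550--561.

\bibitem{Wo} J. A. Wood, \emph{Osculation by algebraic hypersurfaces}, J. Differential Geom. 18 (1983), 563--573.

\end{thebibliography}

\end{document}
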